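# Polynomial solutions of the generalized Laplace's equation at arbitrary complex coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the symmetric, translation invariant, homogeneous polynomial solutions of the generalized Laplace's equation for every particle number $N$, every degree and every complex coupling $\theta=1/\alpha$. Calogero's count fails precisely when $\theta=-r/N$ with $r$ a positive integer prime to $N$. The excess is then given by the coefficients of a rational $q$-Catalan polynomial. We construct the solutions, find all couplings at which Calogero's eigenfunctions are complete, and extend the count to finite reflection groups. For an arbitrary system of homogeneous Calogero-Moser integrals, we give a necessary and sufficient condition for the number of polynomial solutions to be the expected one.

---

The eigenfunctions of the Calogero model on a line [1] are built from symmetric homogeneous polynomials in $N\ge2$ variables which are annihilated by the generalized Laplacian

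$$
D_0=\sum_i\frac{\partial^2}{\partial x_i^2}+2\theta\sum_{i<j}\frac1{x_i-x_j}\left(\frac{\partial}{\partial x_i}-\frac{\partial}{\partial x_j}\right). \tag{1}
$$

Here $\theta=1/\alpha$, where $\alpha$ is the parameter of the Jack polynomials. Put $z=N^{-1}\sum_i x_i$ and $u_j=\sum_i(x_i-z)^j$. The translation invariant symmetric polynomials form the ring $V=\mathbb C[u_2,\dots,u_N]$, and $V_k$ denotes its part of degree $k$. On symmetric polynomials $D_0=N^{-1}\partial_z^2+D$, where $D$ is the restriction of $D_0$ to $V$. Comparing powers of $z$ shows that, for every $\theta$, the symmetric solutions of $D_0P=0$ of degree $k$ are

$$
P=\sum_{j\ge0}(-N)^j\left[\frac{z^{2j}}{(2j)!}D^jf_0+\frac{z^{2j+1}}{(2j+1)!}D^jf_1\right],\qquad f_0\in V_k,\quad f_1\in V_{k-1}. \tag{2}
$$

The substance of the problem therefore lies in the solutions that do not involve the centre of mass, which are the ones Calogero required:

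$$
\mathcal H_k=\{P\in V_k:\ DP=0\}. \tag{3}
$$

For physical couplings $\dim\mathcal H_k=h_k$, where

$$
h(t)=\sum_kh_kt^k=\prod_{j=3}^N\frac1{1-t^j}. \tag{4}
$$

Chaturvedi [2] expanded the solutions of $D_0P=0$ in Jack polynomials. He obtained linear constraints on the coefficients in terms of generalized binomial coefficients, which he tabulated up to degree six. For nonnegative coupling, Dunkl's theory of $h$-harmonics [3] gives both the count and a projection onto the solutions. This theory was related to Jack and generalized Hermite polynomials in [4,5], and an explicit basis is given in [6]. Joint kernels of higher integrals were studied in [7] as families depending on the coupling.

The usual derivations of (4) rest on one of two facts. The first is the decomposition $V=\bigoplus_{j,k} u_2^j\mathcal H_k$, which requires that

$$
\gamma=\tfrac12(N-1)(1+N\theta) \tag{5}
$$

not be a nonpositive integer. The second is the nondegeneracy of Dunkl's bilinear form, which fails exactly at the *singular* couplings [8]

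$$
\theta=-r/m,\qquad r\ge1,\quad 2\le m\le N,\quad \gcd(r,m)=1. \tag{6}
$$

These are the couplings at which Jack polynomials acquire their clustering properties [9]. For every $N$ there are infinitely many couplings where both facts fail, and to our knowledge the number of solutions there has not been determined. In this letter we remove all restrictions on $\theta$.

Call $\theta$ *exceptional* if it is of the form (6) with $m=N$. In that case $\gamma=-g$ with $g=\frac12(N-1)(r-1)$, and we introduce the rational $q$-Catalan polynomial

$$
C(t)=\sum_{k=0}^{2g}C_kt^k=\prod_{j=2}^N\frac{1-t^{r+j-1}}{1-t^j}, \tag{7}
$$

with $C_k=0$ outside the indicated range. Our first two results are the following.

**(A)** *For every $N\ge2$, $k\ge0$ and $\theta\in\mathbb C$,*

$$
\dim\mathcal H_k=h_k+\epsilon_k,\qquad
\epsilon_k=\begin{cases}C_{k-2}-C_k&\text{if $\theta$ is exceptional and } g+2\le k\le 2g+2,\\ 0&\text{otherwise.}\end{cases} \tag{8}
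$$

*At an exceptional coupling $\epsilon_{2g+2}=1$, and there are $C_g+C_{g+1}$ additional solutions in all.*

**(B)** *The polynomial parts $L_j^{(k+\gamma-1)}(u_2)\,P$ of Calogero's eigenfunctions, with $P\in\mathcal H_k$ and $L_j^{(a)}$ a Laguerre polynomial, span $V$ if and only if one of the following holds:*

*(a) $\gamma\notin\{0,-1,-2,\dots\}$;*

*(b) $\theta=-r/N$ is exceptional and $(N-3)(r-1)\le2$.*

Case (a) is the classical one. The solutions themselves are constructed in (14), (20) and (22) below.

To state the other two results, let $W$ be a finite reflection group on $\mathbb R^d$ with positive roots $R_+$ and complex $W$-invariant multiplicities $\theta_a$. The Dunkl operators [3]

$$
T_i=\frac{\partial}{\partial x_i}+\sum_{a\in R_+}\theta_a\,a_i\,\frac{1-s_a}{(a,x)} \tag{9}
$$

commute and act on $\mathcal P=\mathbb C[x_1,\dots,x_d]$. Put $\Delta=\sum T_i^2$, $Q=\sum x_i^2$ and $\gamma=d/2+\sum_{a\in R_+}\theta_a$, and let $E$ be the Euler operator. Then

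$$
[\Delta,x_i]=2T_i,\qquad[\Delta,Q]=4(E+\gamma). \tag{10}
$$

The $x_i$, the $T_i$ and $W$ generate the rational Cherednik algebra with parameter $c=-\theta$. The word "module" refers to this algebra unless a ring is named. Submodules of $\mathcal P$ are graded, since $E$ belongs to the algebra by (10). The module $\mathcal P$ has a unique irreducible quotient $\mathcal L$.

For $W=S_N$ acting on the hyperplane $\sum x_i=0$, the invariants are $V$, the operator $\Delta$ restricts to $D$, one has $Q=u_2$, and $\gamma$ is given by (5).

**(C)** *For every $W$ and all complex multiplicities, $\Delta$ maps $\mathcal P$ onto $\mathcal P$ if and only if $\mathcal L$ is infinite dimensional. If $\mathcal L$ is finite dimensional, then $\gamma=-g$ is a nonpositive integer, $\mathcal P$ has a largest finite dimensional quotient module $F$, and as characters of $W$*

$$
[\ker\Delta\cap\mathcal P_k]=[\mathcal P_k]-[\mathcal P_{k-2}]+\begin{cases}[F_{k-2}]-[F_k]&\text{if } g+2\le k\le2g+2,\\0&\text{otherwise.}\end{cases} \tag{11}
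$$

The multiplicities for which $\mathcal L$ is finite dimensional have been classified [10]. Thus (C) gives the exact range of validity of Dunkl's dimension formula.

Now let $S_N$ act on $\mathbb C^N$. Each symmetric polynomial $q$ gives an integral $q(T)$ of the Calogero-Moser system. In terms of the power sums $p_j$, the conditions defining (3) are $p_1(T)P=p_2(T)P=0$. At a singular coupling (6), and for $0\le j\le\lfloor N/m\rfloor$, let $U_j\subset\mathbb C^N$ be the subspace with $j$ clusters of $m$ particles:

$$
x_1=\dots=x_m,\quad x_{m+1}=\dots=x_{2m},\quad\dots,\quad x_{(j-1)m+1}=\dots=x_{jm}. \tag{12}
$$

At a nonsingular coupling we use only $U_0=\mathbb C^N$.

**(D)** *Let $q_1,\dots,q_s$ be homogeneous symmetric polynomials of positive degrees $n_1,\dots,n_s$, and let $\theta\in\mathbb C$. The following are equivalent.*

*(a) The symmetric polynomial solutions of $q_1(T)P=\dots=q_s(T)P=0$ have the Hilbert series $\prod_{i=1}^s(1-t^{n_i})\big/\prod_{j=1}^N(1-t^j)$.*

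*(b) The system $q_i(T)P=f_i$ has a symmetric polynomial solution whenever the $f_i$ are symmetric polynomials with $q_i(T)f_l=q_l(T)f_i$ for all $i,l$.*

*(c) In each $U_j$, the common zeros of $q_1,\dots,q_s$ have codimension $s$.*

*In particular, at a singular coupling these conditions hold for $p_1,\dots,p_s$ if and only if $s\le N-(m-1)\lfloor N/m\rfloor$.*

The derivations use the published results listed below. In them, $\mathcal O$ is the category of modules which are finitely generated over $\mathcal P$ and on which the $T_i$ act locally nilpotently.

(i) For $S_N$ acting on the hyperplane, $\mathcal L$ is finite dimensional exactly at the exceptional couplings. It is then the only finite dimensional irreducible module, and its invariants have the Hilbert series (7) [11, Sec. 1].

(ii) For $S_N$, the form $(f,f')\mapsto(f(T)f')(0)$ on $\mathcal P$ is nondegenerate unless $\theta$ is singular [8].

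(iii) Objects of $\mathcal O$ have finite length. The graded dual of $\mathcal P$ belongs to $\mathcal O$, where $x_i$, $T_i$, $w$ act as the transposes of $T_i$, $x_i$, $w^{-1}$ [12]. If $M$ is in $\mathcal O$, each $\operatorname{Ext}^i_{\mathcal P}(M,\mathcal P)$ is isomorphic as a $\mathcal P$-module to an object of $\mathcal O$ [12; 13, Sec. 3.1].

(iv) For $S_N$ at a singular coupling, the support of an irreducible object of $\mathcal O$ is one of the sets $X_j=S_N\cdot U_j$ [14, Example 3.25]. These sets are nested, so the same holds for every nonzero object.

We begin with the degrees in which Dunkl's projection is defined. For $f$ homogeneous of degree $e$, (10) gives

$$
\Delta(Q^jf)=4j(e+\gamma+j-1)\,Q^{j-1}f+Q^j\Delta f. \tag{13}
$$

For $f$ of degree $k$, and with $(a)_j=a(a+1)\cdots(a+j-1)$, the projection is [3]

$$
\pi f=\sum_{j=0}^{\lfloor k/2\rfloor}b_j\,Q^j\Delta^jf,\qquad b_j=\frac1{4^j\,j!\,(2-k-\gamma)_j}. \tag{14}
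$$

A denominator vanishes exactly when $\gamma=-g$ for an integer $g$ with $g+2\le k\le2g+2$. We call such a degree $k$ *resonant*. For a given coupling only finitely many degrees are resonant.

Suppose that $k$ is not resonant, and let $v\in\mathcal P_{k-2}$. Since $4j(k+\gamma-j-1)b_j=-b_{j-1}$, equation (13) gives the telescoping sum

$$
\Delta\Big(-\sum_{j=1}^{\lfloor k/2\rfloor}b_jQ^j\Delta^{j-1}v\Big)=\sum_{j=1}^{\lfloor k/2\rfloor}\big(b_{j-1}Q^{j-1}\Delta^{j-1}v-b_jQ^j\Delta^jv\big)=v. \tag{15}
$$

Hence $\Delta:\mathcal P_k\to\mathcal P_{k-2}$ is onto. Taking $v=\Delta f$ shows that $\Delta\pi f=0$.

*Derivation of (C).* Consider the graded subspace

$$
I=\bigcap_{n\ge0}\Delta^n\mathcal P. \tag{16}
$$

It is stable under $W$ and the $T_i$, because these commute with $\Delta$. It is also stable under multiplication by $x_i$, because (10) implies

$$
x_i\Delta^{n+1}=\Delta^n\big(\Delta x_i-2(n+1)T_i\big). \tag{17}
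$$

So $I$ is a submodule. By (15) it contains $\mathcal P_k$ whenever no degree above $k$ is resonant. Therefore $F=\mathcal P/I$ is finite dimensional.

Any finite dimensional quotient module of $\mathcal P$ is killed by a power of $\Delta$, so $I$ maps to zero in it. Thus $F$ is the largest such quotient, and $F\ne0$ exactly when $\mathcal L$ is finite dimensional. Since $I\subset\Delta\mathcal P$, we have

$$
\mathcal P_{k-2}/\Delta\mathcal P_k\cong F_{k-2}/\Delta F_k \tag{18}
$$

as representations of $W$. If $F=0$, this shows that $\Delta$ is onto.

Suppose $F\ne0$. By (10), the operators $Q/2$, $E+\gamma$, $-\Delta/2$ form an $sl_2$ triple commuting with $W$; its use on finite dimensional modules goes back to [11,15]. The space $F_k$ has weight $k+\gamma$, and $F_0$ is spanned by the generator $1$. Hence $\gamma=-g$ is a nonpositive integer and $F_k\cong F_{2g-k}$.

By the representation theory of $sl_2$, the map $\Delta:F_k\to F_{k-2}$ is surjective for $k\le g+1$ and injective for $k\ge g+1$. Together with (18) this gives (11). For $k=2g+2$ the cokernel is $F_{2g}\cong F_0\ne0$, so $\Delta$ is not onto. This proves (C).

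*Derivation of (A).* Take $W=S_N$ on the hyperplane and pass to invariants, noting that $\dim V_k-\dim V_{k-2}=h_k$. If $\theta$ is not exceptional, then $F=0$ by (i), and $\dim\mathcal H_k=h_k$.

If $\theta$ is exceptional, every composition factor of $F$ is $\mathcal L$ by (i). Each factor contains a vector of weight $\gamma$, while that weight space of $F$ is one dimensional. Hence $F=\mathcal L$, and the invariant part of (11) is (8). Summing over $k$ gives $C_g+C_{g+1}$. This proves (A).

*Construction of the solutions and derivation of (B).* We now work in $V$, with $\Delta=D$ and $Q=u_2$. Let $B_k\subset V_k$ be spanned by the monomials in $u_3,\dots,u_N$. Then $V_k=B_k\oplus QV_{k-2}$ and $\dim B_k=h_k$.

If $k$ is not resonant, then $\dim\mathcal H_k=h_k$ by (15), and $\pi f\equiv f$ modulo $Q$. Hence $\mathcal H_k=\pi B_k$ and $V_k=\mathcal H_k\oplus QV_{k-2}$, and $\pi$ is the projection onto the first summand.

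Let $k$ be resonant, and put $n=k-g-2$ and $l=g-n$, so that $0\le l\le g$. For $f\in V_k$ the polynomial $D^{n+1}f$ has degree $l$. No degree up to $l$ is resonant, so there is a unique expansion

$$
D^{n+1}f=\sum_{i\ge0}Q^iy_i,\qquad y_i=\frac{\pi D^{n+1+i}f}{4^i\,i!\,(-n-2i)_i}\in\mathcal H_{l-2i}. \tag{19}
$$

The expression for $y_i$ follows on applying $\pi D^i$ and using (13). The coefficients $b_0,\dots,b_n$ for degree $k$ are finite, so we may define

$$
\beta f=y_0,\qquad \tilde\pi f=\sum_{j=0}^nb_jQ^jD^jf+b_n\sum_{i\ge1}\frac{Q^{n+1+i}\,y_i}{4i(n+1+i)}. \tag{20}
$$

By (13), $D$ sends the first sum to $b_nQ^nD^{n+1}f$, and sends $Q^{n+1+i}y_i$ to $-4i(n+1+i)Q^{n+i}y_i$. Therefore

$$
D\tilde\pi f=b_nQ^n\beta f,\qquad \tilde\pi f\equiv f\pmod Q. \tag{21}
$$

We claim that

$$
\mathcal H_k=\tilde\pi\,(B_k\cap\ker\beta)\ \oplus\ Q^{n+1}\mathcal H_l,\qquad \operatorname{rank}\big(\beta:B_k\to\mathcal H_l\big)=h_l-\epsilon_k. \tag{22}
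$$

Both summands consist of solutions, by (21) and (13). The sum is direct, as one sees by reducing modulo $Q$.

Conversely, let $P=f+Qv$ be a solution, with $f\in B_k$. Since $v$ has weight $n$, (10) gives

$$
[D^{n+1},Q]\,v=4\sum_{i=0}^n(n-2i)\,D^nv=0 .
$$

So $\beta(Qv)=\pi(QD^{n+1}v)=0$, and $\beta f=\beta P=0$. Thus $P-\tilde\pi f$ is a solution divisible by $Q$. If it is nonzero, write it as $Q^jy$ with $j\ge1$ and $y$ not divisible by $Q$. Then (13) reads

$$
4j(n+1-j)\,y+Q\,Dy=0,
$$

which forces $j=n+1$ and $Dy=0$. This proves the decomposition in (22). The rank follows by comparing dimensions with (8).

For $P\in\mathcal H_k$, repeated use of (13) gives

$$
e^{-D/4}Q^jP=(-1)^j\,j!\,L_j^{(k+\gamma-1)}(Q)\,P. \tag{23}
$$

As $e^{-D/4}$ is invertible on $V$, Calogero's functions span $V$ if and only if the products $Q^jP$ do. This is the case if and only if $V_k=\mathcal H_k+QV_{k-2}$ for all $k$. By (22), the condition is that $\epsilon_k=h_l$ in every resonant degree.

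If $\gamma$ is not a nonpositive integer, there is no resonant degree. If $\gamma=-g$, then $l$ runs over $0,\dots,g$. Since $h_0=1$, the condition at $l=0$ forces $\theta$ to be exceptional. The symmetry $C_i=C_{2g-i}$ then gives $\epsilon_k=C_l-C_{l-2}$, which is the coefficient of $t^l$ in

$$
(1-t^2)\,C(t)=h(t)\prod_{j=1}^{N-1}(1-t^{r+j}). \tag{24}
$$

This series first differs from $h(t)$ at $t^{r+1}$. The condition is therefore $g\le r$, which is equivalent to $(N-3)(r-1)\le2$. This proves (B).

*Derivation of (D).* Let $W=S_N$ act on $\mathbb C^N$, put $\Lambda=\mathcal P^W$, and let $M$ be the graded dual of $\mathcal P$ as in (iii). Then $M^W$ is a finitely generated graded $\Lambda$-module with the same Hilbert series as $\Lambda$. The commutative algebra used below can be found in [16, Ch. 1].

We first show that (a) and (b) are each equivalent to $q_1,\dots,q_s$ being a regular sequence on $M^W$. Put $K_i=M^W/(q_1,\dots,q_i)M^W$, and let $Z_i$ be the kernel of $q_i$ on $K_{i-1}$. The solution space in (a) is the graded dual of $K_s$. The Hilbert series satisfy $K_i(t)=(1-t^{n_i})K_{i-1}(t)+t^{n_i}Z_i(t)$, whence

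$$
\frac{K_s(t)}{\prod_{i\le s}(1-t^{n_i})}=K_0(t)+\sum_{i=1}^s\frac{t^{n_i}Z_i(t)}{\prod_{l\le i}(1-t^{n_l})}. \tag{25}
$$

Each term of the sum has nonnegative coefficients, so (a) holds if and only if every $Z_i$ is zero.

Condition (b) is dual to the vanishing of the first Koszul homology of $q_1,\dots,q_s$ on $M^W$. For a nonzero finitely generated graded module, this too is equivalent to regularity.

If $\theta$ is not singular, then $M^W\cong\Lambda$ by (ii), and regularity is equivalent to (c). From now on let $\theta=-r/m$ be singular.

*Condition (c) implies regularity.* We adapt the duality argument by which Etingof, Gorsky and Losev [13] proved that modules of minimal support are Cohen-Macaulay. Let $\mathfrak p\subset\mathcal P$ be a prime containing $q_1,\dots,q_s$, with $M_{\mathfrak p}\ne0$. Let $e$ be the projective dimension of $M_{\mathfrak p}$. Then $\mathfrak p$ lies in the support of $\operatorname{Ext}^e_{\mathcal P}(M,\mathcal P)$.

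This support has codimension at least $e$, because $\mathcal P$ is a regular ring. By (iii) and (iv) it is one of the $X_j$. So the variety of $\mathfrak p$ lies among the common zeros of the $q_i$ in $X_j$, and (c) gives $\operatorname{ht}\mathfrak p\ge e+s$. By the Auslander-Buchsbaum formula,

$$
\operatorname{depth}M_{\mathfrak p}=\operatorname{ht}\mathfrak p-e\ge s. \tag{26}
$$

The ideal $(q_1,\dots,q_s)$ therefore has depth $s$ on $M$, and its $s$ homogeneous generators form a regular sequence on $M$. They are then regular on $M^W$, which is a direct summand of $M$ over $\Lambda$.

*Regularity implies (c).* For each $j$ we need a submodule $I_j\subset\mathcal P$ whose zero set is $X_j$. Such ideals are known [17]; we include the construction.

Let $W'=(S_m)^j$ permute the particles within the clusters (12). Take the cluster centres and the unclustered variables as coordinates on $U_j$. By (i), applied to $S_m$, the polynomials in the relative coordinates of one cluster have a nonzero finite dimensional quotient module $\mathcal L_m$. Let $J$ be the kernel of the ring homomorphism

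$$
\mathcal P\longrightarrow\mathbb C[U_j]\otimes\mathcal L_m^{\otimes j}. \tag{27}
$$

The ideal $J$ has zero set $U_j$ and is stable under the Dunkl operators $T_i'$ of $W'$.

If the transposition $s_{il}$ is not in $W'$, the image of $x_i-x_l$ in (27) is a nonzero element of $\mathbb C[U_j]$ plus a nilpotent element. It is therefore not a zero divisor. Put $I_j=\bigcap_{w\in W}wJ$. For $f\in I_j$,

$$
T_if=T_i'f+\theta\sum_{l\ne i,\ s_{il}\notin W'}\frac{f-s_{il}f}{x_i-x_l}. \tag{28}
$$

Each numerator lies in $J$, and hence so does each quotient. Thus $\sum_iT_iI_j\subset J$. The left side is $W$-stable, so it lies in $I_j$, and $I_j$ is a submodule.

The graded dual $M_j$ of $\mathcal P/I_j$ is a submodule of $M$. It has the same Hilbert series as $\mathcal P/I_j$, so its support has dimension $\dim X_j$. The sets in (iv) have distinct dimensions, so this support is $X_j$.

The $\Lambda$-module $M_j^W$ is then supported in the irreducible variety $X_j/W$. It has the Hilbert series of the ring $(\mathcal P/I_j)^W$, whose dimension is $\dim X_j$, so its support is all of $X_j/W$. The prime $\mathfrak p_j\subset\Lambda$ of this variety is therefore associated to $M_j^W$, and hence to $M^W$.

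Suppose that $q_1,\dots,q_s$ is regular on $M^W$, and let $\mathfrak q$ be a minimal prime over $\mathfrak p_j+(q_1,\dots,q_s)$. The depth of a module is at most the dimension of any of its associated primes, so

$$
s\le\operatorname{depth}(M^W)_{\mathfrak q}\le\dim(\Lambda/\mathfrak p_j)_{\mathfrak q}\le s. \tag{29}
$$

The last inequality is Krull's height theorem. The common zeros thus have codimension $s$ in $X_j/W$. The map $U_j\to X_j/W$ is finite and surjective, so (c) follows.

Finally, consider the power sums. On $U_j$ they take the form $p_k=\sum_{a=1}^{d_j}w_av_a^k$, where $d_j=N-j(m-1)$ and each weight $w_a$ is $1$ or $m$. Suppose that $p_1,\dots,p_{d_j}$ vanish at a nonzero point. Grouping equal nonzero coordinates gives a homogeneous Vandermonde system with a solution consisting of positive total weights, which is impossible. Hence $p_1,\dots,p_s$ cut $U_j$ in codimension $\min(s,d_j)$. The smallest $d_j$ occurs for $j=\lfloor N/m\rfloor$, which completes the proof of (D).

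Two cases with five particles illustrate the results. In both, $V_5$ has the basis $u_2u_3,\ u_5$, and

$$
Du_3=0,\qquad Du_4=\left(\tfrac{48}5+28\theta\right)u_2,\qquad Du_5=(16+30\theta)\,u_3. \tag{30}
$$

**[1]** $N=5$, $\theta=-3/5$. This coupling is exceptional, with $g=4$, and (8) predicts one additional solution in each of the degrees $7$ and $10$. On the basis of $V_7$ one finds

$$
D(u_2^2u_3)=0,\qquad D(u_2u_5)=4u_5-2u_2u_3,\qquad D(u_3u_4)=24u_5-12u_2u_3. \tag{31}
$$

There are indeed two solutions, $u_2^2u_3$ and $u_3u_4-6u_2u_5$, whereas $h_7=1$. Further values of the excess are listed in Table 1.

**[2]** $N=5$, $\theta=-1/2$. This coupling is singular and has $\gamma=-3$, so neither of the usual arguments applies. It is not exceptional, so Calogero's count still holds. In degree $5$ we have $D(u_2u_3)=0$ and $Du_5=u_3$, in agreement with $h_5=1$. No solution of this degree contains $u_5$, so Calogero's functions do not span $V$, as (B) requires.

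To conclude, the number of translation invariant symmetric solutions of the generalized Laplace's equation is given by (8) at every complex coupling. The solutions are given by (14) in the nonresonant degrees. In the finitely many resonant degrees they are given by (22), in terms of the kernel of one explicit matrix whose rank is now known. For the higher integrals, (D) determines exactly when the expected count holds. We have not found the size of the excess for a general system that violates condition (c).

**References**

1. F. Calogero, J. Math. Phys. **12**, 419 (1971).
2. S. Chaturvedi, *Jack polynomials, generalized binomial coefficients and polynomial solutions of the generalized Laplace's equation*, arXiv:solv-int/9710017.
3. C. F. Dunkl, Math. Z. **197**, 33 (1988); Trans. Amer. Math. Soc. **311**, 167 (1989).
4. J. F. van Diejen, Commun. Math. Phys. **188**, 467 (1997).
5. T. H. Baker and P. J. Forrester, Duke Math. J. **95**, 1 (1998).
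6. M. Feigin, O. Lechtenfeld and A. P. Polychronakos, *The quantum angular Calogero-Moser model*, arXiv:1305.5841.
7. A. Berenstein and Yu. Burman, Trans. Amer. Math. Soc. **362**, 229 (2010).
8. C. F. Dunkl, M. F. E. de Jeu and E. M. Opdam, Trans. Amer. Math. Soc. **346**, 237 (1994).
9. B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Int. Math. Res. Not. **2002**, 1223.
10. M. Varagnolo and E. Vasserot, Duke Math. J. **147**, 439 (2009); P. Etingof, Adv. Math. **229**, 2042 (2012).
11. Yu. Berest, P. Etingof and V. Ginzburg, Int. Math. Res. Not. **2003**, 1053; arXiv:math/0208138.
12. V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, Invent. Math. **154**, 617 (2003).
13. P. Etingof, E. Gorsky and I. Losev, Adv. Math. **277**, 124 (2015); arXiv:1304.3412.
14. R. Bezrukavnikov and P. Etingof, Selecta Math. **14**, 397 (2009).
15. C. Dezélée, *Représentations de dimension finie de l'algèbre de Cherednik rationnelle*, arXiv:math/0111210.
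16. W. Bruns and J. Herzog, *Cohen-Macaulay Rings* (Cambridge University Press, 1993).
17. P. Etingof and E. Stoica, Represent. Theory **13**, 349 (2009); M. Feigin, Selecta Math. **18**, 253 (2012).

**Table 1: Additional solutions at $\theta=-r/N$, from (8) and (24).** The excess is symmetric in $N$ and $r$.

| $(N,r)$ | $g$ | $\sum_k\epsilon_kt^k$ |
|---|---|---|
| $(N,1)$ | 0 | $t^2$ |
| $(N,2)$, $N$ odd | $(N-1)/2$ | $t^{N+1}$ |
| $(3,4),\ (4,3)$ | 3 | $t^5+t^8$ |
| $(3,5),\ (5,3)$ | 4 | $t^7+t^{10}$ |
| $(4,5),\ (5,4)$ | 6 | $t^{10}+t^{11}+t^{14}$ |
| $(5,6),\ (6,5)$ | 10 | $t^{13}+t^{14}+t^{16}+t^{17}+t^{18}+t^{19}+t^{22}$ |
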